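\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Cumulants of von Neumann entanglement entropy,\\ uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the von Neumann entropy of a random pure state of an $m\times n$ bipartite system. For complex states, its skewness is known exactly and further cumulants can be generated one order at a time. The main result of this work is a single formula for all cumulants, with an error bound that holds simultaneously for every order $j$ and all dimensions $2\le m\le n$. It is valid for any Dyson index $\beta>0$, and so covers real, complex, and quaternionic states. We prove that the growth of the error bound in $j$ is optimal, and that the cumulant series has radius of convergence $(1+o(1))\beta mn/(2\ln m)$. Consequences include tail asymptotics with vanishing relative error and an improved concentration inequality.
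\end{abstract}

\section{Introduction and the main result}\label{sec:intro}
Random pure states are the usual benchmark for the entanglement of a generic quantum system. Their average entropy is close to the maximum, and the higher cumulants describe how the entropy departs from this average. A fixed number of cumulants describes only the centre of the distribution. To reach its tails, one needs cumulants whose order grows with the dimensions. These are the subject of the present work.

The model is that of Page~\cite{Page93}. Two subsystems $A$ and $B$ have dimensions $2\le m\le n$, and the state of the composite system is uniformly distributed on the unit sphere. The eigenvalues of the reduced density matrix $\rho_A$ then have density proportional to
\begin{equation}\label{eq:fte}
\delta\Big(1-\sum_{i=1}^m\lambda_i\Big)\prod_{1\le i<j\le m}|\lambda_i-\lambda_j|^{\beta}\prod_{i=1}^m\lambda_i^{\frac{\beta}{2}(n-m+1)-1},
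\end{equation}
where $\beta=1,2,4$ for real, complex, and quaternionic amplitudes. We allow any $\beta>0$. The von Neumann entropy is
\begin{equation}
S=-\tr(\rho_A\ln\rho_A)=-\sum_{i=1}^m\lambda_i\ln\lambda_i\in[0,\ln m],
\end{equation}
and $\kappa_j$ denotes its $j$-th cumulant.

Most of the earlier work concerns $\beta=2$. The formula for $\kappa_1$ was conjectured in~\cite{Page93} and proved in~\cite{Foong94,Ruiz95}, and that for $\kappa_2$ was conjectured in~\cite{VPO16} and proved in~\cite{Wei17}. The exact third cumulant, reported in~\cite{BD19}, was proved by Wei~\cite{Wei20}. The paper~\cite{Wei20} also makes two conjectures for fixed $m/n\in(0,1]$: that $S$ is asymptotically Gaussian (the O'Rourke--Wei conjecture), and that $\kappa_j=\Theta(n^{2-2j})$ for each $j\ge4$. The fourth cumulant was found in~\cite{HWC21}. Huang and Wei~\cite{HW25} then gave a recursion that produces a closed form at any prescribed order, and carried it out up to $\kappa_6$. These expressions grow quickly and involve large cancellations, so they do not show how $\kappa_j$ depends on $j$. For $\beta=1,4$ the mean is computed in~\cite{KP11}.

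General results on analytic linear statistics~\cite{BS04,BG13} concern fixed orders, and they require the spectrum to stay away from the singularity of $x\ln x$ at the origin. For $m=n$, the large deviations of $S$ were studied by non-rigorous Coulomb gas methods in~\cite{NMV11,FFPPY13}.

To state the main result, put
\begin{equation}
\theta=\frac{\beta}{2},\qquad c=\frac{m}{n},\qquad N=\theta mn,\qquad \ell_j=\ln\Big(2+\min\Big(\frac{j}{n},m\Big)\Big).
\end{equation}
Near $t=0$, define $u=u(t)$ with $u(0)=0$, and then $p$ and $b$, by
\begin{equation}\label{eq:upb}
t=(1-c)\frac{u}{1+u}+c\Big(u-\frac{u^2}{2}\Big),\qquad p=\frac{c(1+u)}{1+cu},\qquad b=\frac{u(1+cu)}{1+u}.
\end{equation}
For small real $t$, let $\rho_t$ be supported on $[(1-\sqrt p)^2,(1+\sqrt p)^2]$ and given there by
\begin{equation}\label{eq:rho}
\rho_t(x)=\frac{1}{\pi c}\Big((1+cu)\frac{\sin\varphi}{\sqrt x}-b\varphi\Big),\qquad \varphi=\arccos\frac{x+1-p}{2\sqrt x}.
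\end{equation}
In particular, $\mu=\rho_0(x)\dd x$ is the Marchenko--Pastur law. Define $F$ and $G$ by
\begin{gather}
F''(t)=\frac{(2-p)u^2}{4t^2},\qquad F(0)=0,\qquad F'(0)=\frac12,\label{eq:F}\\
G(t)=\int\rho_0\ln(x\rho_0)\dd x-\int\rho_t\ln(x\rho_t)\dd x.\label{eq:G}
\end{gather}
Both turn out to be analytic at $0$. We write $F_j=F^{(j)}(0)$ and $G_j=G^{(j)}(0)$. These numbers depend only on $c$. With $[u^k]$ denoting a Taylor coefficient, Lagrange inversion gives for $j\ge2$ the polynomials
\begin{equation}\label{eq:Fj}
F_j=\frac{(j-2)!}{4j}\,[u^{j-1}]\Big(\frac{2+2u}{2+cu-cu^2}\Big)^{j}\frac{\mathrm d}{\mathrm du}\Big(u^2+\frac{(1-c)u^2}{1+cu}\Big),
\end{equation}
the first of which are
\begin{equation}\label{eq:F234}
F_2=\frac{2-c}{4},\qquad F_3=\frac{4-5c+2c^2}{4},\qquad F_4=\frac{24-48c+44c^2-15c^3}{8}.
\end{equation}

Throughout, $C$, $\epsilon$, and the constants implied by $O(\cdot)$ are positive and may change from line to line. They depend only on $\beta$, and on $\delta$ when this parameter is present. They never depend on $j$, $m$, or $n$.

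\begin{theorem}\label{th:main}
Let $\beta>0$. For all $2\le m\le n$ and all $j\ge2$,
\begin{equation}\label{eq:main}
\Big|(-N)^j\kappa_j-\theta m^2F_j-(1-\theta)mG_j\Big|\le j!\,(C\ell_j)^j,
\end{equation}
where
\begin{equation}\label{eq:FGb}
2^{-j}(j-1)!\le F_j\le C^jj!,\qquad |G_j|\le C^jj!.
\end{equation}
The same holds for $j=1$ with $\kappa_1-\ln m$ in place of $\kappa_1$. The factor $\ell_j$ is optimal: whenever $\ell_j\ge C$,
\begin{equation}\label{eq:sharp}
\frac{\ell_j}{C}\le\max_{n\le i\le j}\Big|\frac{N^i\kappa_i}{i!}\Big|^{1/i}\le C\ell_j.
\end{equation}
\end{theorem}

For $\beta=2$ the term $G_j$ drops out, and~\eqref{eq:F234} agrees with the leading terms of the exact formulas in~\cite{Wei17,Wei20,HWC21}. For any $\beta$, the cases $j=2,3$ give the skewness as $m\to\infty$, uniformly in $n$:
\begin{equation}
\gamma_1=\frac{\kappa_3}{\kappa_2^{3/2}}=-\sqrt{\frac{8}{\beta}}\;\frac{4-5c+2c^2}{(2-c)^{3/2}}\;\frac1m+O(m^{-2}).
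\end{equation}
Since $F_j>0$, the case of fixed $j$ and $c$ already contains both conjectures of~\cite{Wei20}, for every $\beta$.

The main point, however, is the uniformity in $j$. The bound $|\kappa_j|\le m^2j!\,(C/mn)^j$ holds for $2\le j\le n$. By~\eqref{eq:sharp}, it fails on any range of orders much longer than $n$ as $m\to\infty$. The growth rate then increases logarithmically until $j$ is of order $mn$. Its limiting value can be found with the exact constant. Let
\begin{equation}
Z(t)=\E\big[\e^{tN(\ln m-S)}\big],\qquad \Lambda(t)=\theta m^2F(t)+(1-\theta)mG(t),\qquad R=\ln Z-\Lambda.
\end{equation}

\begin{theorem}\label{th:zero}
Let $\beta>0$ and $0<\delta<1$. For all $2\le m\le n$, the function $Z$ has no zeros in
\begin{equation}\label{eq:region}
\Big\{t\in\mathbb C:\ |t|\le\epsilon,\ \re t\le\frac{1-\delta}{\ln m}\Big\},
\end{equation}
and $|R'(t)|\le C$ there. Moreover, as $m\to\infty$, uniformly in $n\ge m$,
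\begin{equation}\label{eq:radius}
\limsup_{j\to\infty}\Big|\frac{\kappa_j}{j!}\Big|^{1/j}=(1+o(1))\,\frac{2\ln m}{\beta mn}.
\end{equation}
\end{theorem}

In~\cite{Wei20,HWC21}, the first few cumulants are used in a formal Gram--Charlier approximation to the law of $S$. Control of all the cumulants gives approximations with proved errors, far into both tails. Let $\Phi$ be the standard Gaussian distribution function.

\begin{corollary}
Let $\beta>0$, $0<\delta<1$, $m\ge C$, and $-\epsilon\le t\le(1-\delta)/\ln m$. Put $s_t=\ln m-\Lambda'(t)/N$ and $z=|t|\sqrt{\Lambda''(t)}$. Then $\Prob(S\le s_t)$ for $t\ge0$, and $\Prob(S\ge s_t)$ for $t\le0$, equal
\begin{equation}\label{eq:tail}
\e^{\Lambda(t)-t\Lambda'(t)+z^2/2}\,\Phi(-z)\,\big(1+O(|t|+m^{-1})\big).
\end{equation}
Furthermore, for all $2\le m\le n$,
\begin{gather}
\sup_x\big|\Prob(S\le\kappa_1+x\sqrt{\kappa_2})-\Phi(x)\big|\le\frac Cm,\label{eq:BE}\\
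\Prob(|S-\kappa_1|\ge x)\le C\exp\Big(-\epsilon\min\Big(n^2x^2,\frac{mnx}{\ln(2+mx)}\Big)\Big),\qquad x>0.\label{eq:conc}
\end{gather}
\end{corollary}

The inequality~\eqref{eq:conc} strengthens the exponent $\epsilon mnx^2/\ln^2m$ of Hayden, Leung, and Winter~\cite{HLW06}.

Several ideas in the proof come from elsewhere. Changes of variables in $\beta$-ensembles, and the use of transport maps for this purpose, go back to~\cite{Joh98,Shc14,BFG15,BLS18}. Partition functions with complex potentials are treated by another method in~\cite{GKL24}. For $m=n$, $\beta=2$, and $t\le0$, the function $F'$ and a rescaling of $\rho_t$ appear in~\cite{FFPPY13}. The factor $\ell_j$ is caused by one eigenvalue leaving the bulk, a mechanism described in~\cite{NMV11,FFPPY13}. The use of a loop equation to bound high moments of the resolvent follows~\cite{BMP22}. What we add is an explicit transport map that is analytic in $t$ on a fixed disc, uniformly in $c\in(0,1]$. It removes the factor $\e^{\Lambda(t)}$ from $Z(t)$ before any absolute value is taken, which leads to bounds at all orders.

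The paper is arranged as follows. Section~\ref{sec:rel} writes $Z(t)$ as the average of a new exponential, whose exponent is calculated in Section~\ref{sec:exp}. Section~\ref{sec:coef} evaluates the Taylor coefficients and proves Theorem~\ref{th:main}. Section~\ref{sec:zero} proves Theorem~\ref{th:zero} and the Corollary. The identities for $\rho_t$ are derived in Appendix~\ref{app:A}, and the probabilistic bounds in Appendix~\ref{app:B}.

\section{Derivation of the cumulant formula}
We write $\nu(f)=\int f\dd\nu$, and $\|\cdot\|_k$ for the $L^k$ norm of a random variable. Put $y_i=m\lambda_i$ and $L=m^{-1}\sum_i\delta_{y_i}$, so that
\[
L(y)=\mu(y)=1,\qquad \ln m-S=L(y\ln y).
\]
For a constant $K\ge5$, to be chosen in Lemma~\ref{lem:out}, let
\[
\Omega=\{y\in\mathbb C:\ 0<|y|<K+2,\ |\arg y|<\pi/6\}.
\]

\subsection{Generating function relation}\label{sec:rel}
The change of variables is provided by the following lemma, proved in Appendix~\ref{app:A}. Its constants depend only on $K$.

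\begin{lemma}\label{lem:flow}
There is a function $\sigma_t(y)$, analytic for $|t|<\epsilon$ and $y\in\Omega$, and real for real arguments, with
\begin{equation}\label{eq:sigma}
|\sigma_t(y)|\le C|t|,\qquad |y\sigma_t'(y)|+|y^2\sigma_t''(y)|\le C|t|\,|y|^{1/2}.
\end{equation}
For real $t$, the increasing map $\xi_t(y)=y\e^{\sigma_t(y)}$ sends $\mu$ to $\rho_t(x)\dd x$. Inside the support of $\rho_t$,
\begin{equation}\label{eq:EL}
2c\;\mathrm{p.v.}\!\int\frac{\rho_t(x')}{x-x'}\dd x'=1+cu-\frac{1-c}{x}-b\ln x.
\end{equation}
The numbers $a_1=\mu(\xi_t)$ and $a_2=\mu(\xi_t\ln\xi_t)$ satisfy
\begin{equation}\label{eq:a12}
ba_1=t,\qquad (1+cu)a_1-ba_2=1,\qquad \frac{a_2}{a_1}-\ln a_1=cF'(t).
\end{equation}
\end{lemma}

Since $\rho_t(\xi_t)\xi_t'=\rho_0$, the definition~\eqref{eq:G} becomes $G(t)=\mu(\ln(1+y\sigma_t'))$. Hence $G$, like $F$, is analytic and bounded on a disc independent of $c$. This proves the upper bounds in~\eqref{eq:FGb}. The lower bound is proved in Appendix~\ref{app:pos}.

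Fix a smooth $\chi:(0,\infty)\to[0,1]$ equal to $1$ on $(0,K]$ and to $0$ on $[K+1,\infty)$. After decreasing $\epsilon$, fix also a constant $C_0\ge\sup|\partial_t\sigma_t|$. Define
\begin{equation}\label{eq:T}
\eta(y)=\chi(y)\big(\sigma_t(y)-C_0t\big),\qquad T(y)=y\e^{\eta(y)},\qquad \alpha=L(T).
\end{equation}
On $(0,K]$ we have $T=\e^{-C_0t}\xi_t$. The extra dilation will be needed only in Section~\ref{sec:zero}. We have $T'=1+O(|t|)$ on $(0,\infty)$, and $\alpha=1+O(|t|)$ for every configuration. Put
\begin{gather*}
f_1=T-y,\qquad f_2=T\ln T-y\ln y\,\mathbf 1_{y>K},\qquad f_3=\ln T'-\eta,\\
\Delta(x,y)=\ln\frac{T(x)-T(y)}{x-y}=\ln\int_0^1T'\big(sx+(1-s)y\big)\dd s.
\end{gather*}

For small real $t$, the map $y_i\mapsto T(y_i)/\alpha$ is a bijection of the simplex $\{y_i>0,\ \sum_iy_i=m\}$. Indeed, for a given image point $(\tilde y_i)$, the equation $\sum_iT^{-1}(\alpha\tilde y_i)=m$ determines $\alpha$ uniquely. The volume form of the simplex is proportional to $\sum_i(-1)^{i-1}y_i\bigwedge_{k\ne i}\mathrm dy_k$. Pulling this form back shows that the Jacobian is
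\[
\alpha^{-m}\,L(T/T')\prod_{i=1}^mT'(y_i).
\]
We substitute this map in the integral defining $Z(t)$. The powers of $\alpha$ from the density and the Jacobian combine to $\alpha^{-N}$, while $\ln m-S$ becomes $L(T\ln T)/\alpha-\ln\alpha$. The result is the exact relation
\begin{equation}\label{eq:rel}
Z(t)=\E\big[\e^{\mathcal A_t}\big],\qquad
\mathcal A_t=\frac{tP}{\alpha}+N\mathcal H_t(L)+(1-\theta)mL(f_3)+\ln L\big(y\e^{-f_3}\big),
\end{equation}
where
\begin{gather}
P=\theta n\sum_{i:\,y_i>K}y_i\ln y_i,\qquad \Psi(x_1,x_2)=\frac{tx_2}{x_1}-(1+t)\ln x_1,\\
\mathcal H_t(\nu)=\Psi\big(1+\nu(f_1),\nu(f_2)\big)+c\,(\nu\otimes\nu)(\Delta)+(1-c)\,\nu(\eta).
\end{gather}
The exponent $\mathcal A_t$ is analytic for $|t|<\epsilon$. For fixed $m$ and $n$ it is bounded uniformly in the configuration. Therefore~\eqref{eq:rel} holds for all complex $|t|<\epsilon$.

\subsection{Calculation of the exponent}\label{sec:exp}
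We separate the large eigenvalues from the others. Let
\[
V=\theta n\sum_{i:\,y_i>K}y_i,\qquad L^\circ=\frac1m\sum_{i=1}^m\delta_{\min(y_i,K)},\qquad M=m(L^\circ-\mu).
\]
The number $J$ of indices with $y_i>K$ satisfies $\theta nJ\le V$. The next two lemmas are proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:out}
For each $0<\delta<1$ there is $K=K(\delta)\ge5$ such that $\E[\e^{(1-\delta)V}]\le C$. Also, if $\theta n\ge1$, then $\Prob(\max_i\lambda_i\ge x)\ge(1-x)^N$ for $0<x<1$.
\end{lemma}

\begin{lemma}\label{lem:fluct}
For such a $K$, there is a random variable $W\ge0$ with $\|W\|_k\le C\sqrt k$ for all $k\ge1$ and with the following property. If $f$ is analytic on $\Omega$, respectively on $\Omega^2$, and has $\frac12$-H\"older norm at most $1$, then
\[
|M(f)|\le\sqrt c\,W,\qquad\text{respectively}\qquad|(M\otimes M)(f)|\le c\,W^2.
\]
\end{lemma}

Put $Q=1+W^2+V$. Then $\|Q\|_k\le Ck$, and so $\E[\e^{Q/C}]\le C$. We claim that $\mathcal B_t=\mathcal A_t-\Lambda(t)$ satisfies
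\begin{equation}\label{eq:key}
\Big|\mathcal B_t-\frac{tP}{\alpha}\Big|\le C|t|\,Q,\qquad |t|<\epsilon.
\end{equation}

The functions $f_1$, $tf_2$, $f_3$, $\eta$, and $\Delta$ are bounded by $C|t|$ for all positive arguments. Their restrictions to arguments in $(0,K]$ extend analytically to $\Omega$ or $\Omega^2$. By~\eqref{eq:sigma}, the extensions satisfy $|\eta'|+|T''|\le C|t||y|^{-1/2}$. Since $\Omega$ is convex, all five extensions have $\frac12$-H\"older norm at most $C|t|$. It follows that the last two terms of $\mathcal A_t$ add up to
\[
(1-\theta)mG(t)+O\big(|t|(1+W+J)\big),
\]
and that $N|\mathcal H_t(L)-\mathcal H_t(L^\circ)|\le C|t|NJ/m\le C|t|V$. It remains to expand $\mathcal H_t(L^\circ)$ about $\mu$. The identities used for this are checked for real $t$ and extend by analyticity.

\emph{Constant term.} At $\nu=\mu$ the arguments of $\Psi$ are $\mu(T)$ and $\mu(T\ln T)$. Multiplying $T$ by a constant $a$ changes the three terms of $\mathcal H_t(\mu)$ by $-\ln a$, $c\ln a$, and $(1-c)\ln a$. We may thus replace $T$ by $\xi_t$. By~\eqref{eq:a12}, the gradient of $\Psi$ at $(a_1,a_2)$ is $(-1-cu-b,\ b)$. Hence
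\[
\frac{\mathrm d}{\mathrm dt}\mathcal H_t(\mu)=\frac{a_2}{a_1}-\ln a_1+\int\partial_t\xi_t\Big(b\ln\xi_t-1-cu+\frac{1-c}{\xi_t}+2c\;\mathrm{p.v.}\!\int\frac{\rho_t(x)\dd x}{\xi_t-x}\Big)\dd\mu.
\]
The integral vanishes by~\eqref{eq:EL}, and the remaining terms equal $cF'(t)$. Therefore $N\mathcal H_t(\mu)=\theta m^2F(t)$.

\emph{Linear term.} Let $(\Psi_1,\Psi_2)$ be the gradient of $\Psi$ at $(\mu(T),\mu(T\ln T))$. From~\eqref{eq:a12},
\[
\Psi_1=-\e^{C_0t}(1+cu+b-C_0bt),\qquad\Psi_2=\e^{C_0t}b.
\]
On $(0,K]$ the first variation of $\mathcal H_t$ at $\mu$ is then the function $I(y)-(1+\Psi_1)y$, where
\[
I(y)=b\,\xi_t\ln\xi_t-(1+cu+b)\xi_t+y+2c\int\Delta(y,y')\dd\mu(y')+(1-c)\eta.
\]
Equation~\eqref{eq:EL}, used at $t$ and at $0$, shows that $I'=0$ inside the support of $\mu$. By analyticity, $I$ is constant on all of $(0,K]$. Now $L^\circ-\mu$ has zero mass, $1+\Psi_1=O(|t|)$, and $N|(L^\circ-\mu)(y)|\le V$ because $L(y)=\mu(y)$. The linear term thus contributes $O(|t|V)$.

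\emph{Quadratic term.} As a function of $(x_1,tx_2)$, $\Psi$ has bounded second derivatives in the relevant range. Since $N/m^2=\theta/c$, the rest of the expansion contributes at most
\[
\frac Cc\big(|M(f_1)|^2+|M(tf_2)|^2\big)+\theta\,|(M\otimes M)(\Delta)|\le C|t|W^2,
\]
by Lemma~\ref{lem:fluct}. This proves~\eqref{eq:key}.

\subsection{Evaluation of the Taylor coefficients}\label{sec:coef}
Here we take $K=K(1/2)$. The left side of~\eqref{eq:main} is $j!\,|[t^j]R|$, and $\e^{R(t)}=\E[\e^{\mathcal B_t}]$ by~\eqref{eq:rel}.

\subsubsection{The upper bound}
Write $\mathcal B_t=\sum_{i\ge1}B_it^i$. The coefficients $B_i$ are real. By~\eqref{eq:key} and Cauchy's estimate,
\begin{equation}\label{eq:Bi}
|B_i|\le C^i(P+Q),\qquad B_1=P+O(Q).
\end{equation}
Counting compositions of $j$ into $k$ parts gives
\begin{equation}\label{eq:comp}
\big|[t^j]\e^{\mathcal B_t}\big|\le C^j\sum_{k=1}^j\binom{j-1}{k-1}\frac{(P+Q)^k}{k!}.
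\end{equation}
Each $y_i>K$ is at most $\min(m,V/(\theta n))$. So $P\le V\ln m$, and for every $k\ge1$,
\[
P\le V\ln\Big(2+\frac{V}{\theta n}\Big)\le V\Big(\ln\Big(2+\frac kn\Big)+\frac{V}{\theta k}\Big).
\]
As $\|V\|_{2k}\le Ck$, we obtain
\begin{equation}\label{eq:PQ}
\|P+Q\|_k\le Ck\ell_k.
\end{equation}
Averaging~\eqref{eq:comp}, with $k^k\le\e^kk!$ and $\ln2\le\ell_k\le\ell_j$, yields $|[t^j]\e^R|\le(C\ell_j)^j$. In the expansion of $R=\ln(1+(\e^R-1))$, the coefficient of $t^j$ is a sum over the $2^{j-1}$ compositions of $j$, each contributing at most $(C\ell_j)^j$. This proves~\eqref{eq:main}. The upper bound in~\eqref{eq:sharp} follows because $m^2\le4^i$ for $i\ge n$.

\subsubsection{The lower bound}
Since $\ell_j$ is constant for $j\ge mn$, we may assume $j\le mn$. We also assume that $\ell_j$ is large, so that $j/n$, $m$, and $j$ are large and $\theta n\ge1$. For a large constant $A$, consider the event $\mathcal G=\{P\ge A(j+Q)\}$. By~\eqref{eq:comp} and the bound $\|j+Q\|_k\le Cj$ for $k\le j$, the complement of $\mathcal G$ contributes at most $C^j$ in absolute value to $[t^j]\e^R$.

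On $\mathcal G$ the coefficient is positive, by the following saddle point argument. From~\eqref{eq:Bi} we have $P/2\le B_1\le2P$ and $|B_i|\le C^iB_1$. Thus the equation $\sum_iiB_ir^i=j$ has a root $r>0$ with $B_1r=j(1+O(1/A))$. For this root, $r=O(1/A)$ and $\mathcal B_r\ge0$. Put $h(\phi)=\mathcal B_{r\e^{\ii\phi}}-\mathcal B_r-\ii j\phi$. Using $1-\cos k\phi\le k^2(1-\cos\phi)$, we find
\[
\re h=-j\big(1+O(1/A)\big)(1-\cos\phi),\qquad \im h=\sum_{k\ge1}B_kr^k(\sin k\phi-k\phi)=O(j|\phi|^3).
\]
Cauchy's formula and the inequality $\cos x\ge1-|x|$ now give, for large $j$,
\begin{equation}\label{eq:saddle}
[t^j]\e^{\mathcal B_t}=\frac{\e^{\mathcal B_r}}{2\pi r^j}\int_{-\pi}^{\pi}\e^{\re h}\cos(\im h)\dd\phi\ge\frac{1}{r^j}\Big(\frac{1}{C\sqrt j}-\frac Cj\Big)\ge\Big(\frac{P}{Cj}\Big)^j.
\end{equation}

By Lemma~\ref{lem:out} with $x=j/(2mn)\le1/2$, the event $\max_iy_i\ge j/(2n)$ has probability at least $\e^{-\theta j}$. For a suitable $C$, its intersection with $\{Q\le Cj\}$ has probability at least $\e^{-\theta j}/2$. On this intersection $P\ge\theta j\ell_j/4$, so it lies in $\mathcal G$ when $\ell_j$ is large. Hence
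\[
[t^j]\e^R\ge(\ell_j/C)^j-C^j,
\]
and the second term is negligible.

If $|[t^i]R|\le a^i$ for all $i\le j$, then $|[t^j]\e^R|\le(2a)^j$. So some $i\le j$ satisfies $|[t^i]R|\ge(\ell_j/C)^i$. Comparison with~\eqref{eq:main} gives $\ell_i\ge\ell_j/C>\ln3$, and therefore $i>n$. For such $i$, the coefficient $|[t^i]\Lambda|\le m^2C^i\le(4C)^i$ is negligible as well. This proves the lower bound in~\eqref{eq:sharp} and finishes the proof of Theorem~\ref{th:main}.

\subsection{Zeros of the generating function and tails}\label{sec:zero}
\begin{proof}[Proof of Theorem~\ref{th:zero}]
Take $K=K(\delta/3)$ and write $t=t_1+\ii t_2$. For real $y$ we have $|\im\sigma_t(y)|\le C_0|t_2|$, because $\sigma_{t_1}(y)$ is real. By~\eqref{eq:T}, $t_2\im\eta\le0$, and hence $t_2\im\alpha\le0$. Consequently,
\[
\re\frac t\alpha=\frac{t_1\re\alpha+t_2\im\alpha}{|\alpha|^2}\le(1+C|t|)\max(t_1,0).
\]
Since $P\le V\ln m$, the estimate~\eqref{eq:key} shows that in the region~\eqref{eq:region}, for small $\epsilon$,
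\[
\re\mathcal B_t\le(1-2\delta/3)V+C\epsilon Q,\qquad|\partial_t\mathcal B_t|\le C(P+Q).
\]
H\"older's inequality, Lemma~\ref{lem:out}, the exponential moment of $Q$, and~\eqref{eq:PQ} give $|\partial_t\E[\e^{\mathcal B_t}]|\le C$. The region is convex and contains $0$. After decreasing $\epsilon$ we thus have $|Z\e^{-\Lambda}-1|\le1/2$ there. Hence $Z\ne0$ and $|R'|\le C$.

The function $Z$ is entire. So~\eqref{eq:radius} says that its zero closest to the origin has modulus $(1+o(1))/\ln m$, and we have just proved the lower bound. For the upper bound, suppose that $Z$ has no zero in $|t|<(1+2\delta)/\ln m$ along a sequence of dimensions with $m\to\infty$. The functions
\[
h_m(z)=N^{-1}\ln Z(z/\ln m)
\]
are then analytic for $|z|<1+2\delta$, vanish at $0$, and satisfy $\re h_m(z)\le|z|$. They are locally uniformly bounded by the Borel--Carath\'eodory inequality. By the first part, $h_m=O(1/\ln m)$ on $|z|\le1/2$. Vitali's theorem gives $h_m(1+\delta)\to0$.

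On the other hand, $S\le\ln2+(1-\max_i\lambda_i)\ln m$. Lemma~\ref{lem:out} then gives
\[
h_m(1+\delta)\ge\ln(1-x)+(1+\delta)\Big(x-\frac{\ln2}{\ln m}\Big).
\]
For small fixed $x>0$ the right side has a positive limit, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $m\ge C$ and small $t$, the derivative $\Lambda''(t)$ is of order $m^2$ and $\Lambda'''(t)=O(m^2)$. Let $\E_t$ be the average under the law tilted by $\e^{tN(\ln m-S)}/Z(t)$, and let $Y=N(s_t-S)/\sqrt{\Lambda''(t)}$. By Theorem~\ref{th:zero},
\[
\ln\E_t[\e^{\ii sY}]=-\frac{s^2}{2}+O\Big(\frac{|s|+|s|^3}{m}\Big),\qquad|s|\le\epsilon m.
\]
For small $\epsilon$ this gives $|\E_t[\e^{\ii sY}]-\e^{-s^2/2}|\le Cm^{-1}(|s|+|s|^3)\e^{-s^2/4}$. By Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller}, the tilted distribution function of $Y$ is within $C/m$ of $\Phi$.

At $t=0$ this proves~\eqref{eq:BE}, since $Y$ then has mean $O(1/m)$ and variance $1+O(1/m^2)$ by~\eqref{eq:main}; for bounded $m$ there is nothing to prove. For $t\ge0$, integration by parts gives
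\[
\Prob(S\le s_t)=Z(t)\e^{-t\Lambda'(t)}\E_t\big[\e^{-zY}\mathbf 1_{Y\ge0}\big]=Z(t)\e^{-t\Lambda'(t)}\big(\e^{z^2/2}\Phi(-z)+O(1/m)\big).
\]
Now~\eqref{eq:tail} follows from $R(t)=O(|t|)$, $z\le Cm|t|$, and $\e^{z^2/2}\Phi(-z)\ge\epsilon/(1+z)$. The case $t\le0$ is the same.

Finally, let $k$ be even and $r=\epsilon\min(\sqrt k/m,1/\ell_k)$. The moment--cumulant relation and Theorem~\ref{th:main} give
\[
N^k\,\E[(S-\kappa_1)^k]\le\frac{k!}{r^k}\exp\sum_{j=2}^k\big(m^2(Cr)^j+(C\ell_kr)^j\big)\le\Big(\frac{Ck}{r}\Big)^k.
\]
Thus $\|S-\kappa_1\|_k\le C(\sqrt k/n+k\ell_k/(mn))$. We apply Markov's inequality with $k$ the largest even integer not exceeding $\epsilon\min(n^2x^2,mnx/\ln(2+mx))$. Then $\ell_k\le\ln(2+mx)$, and~\eqref{eq:conc} follows. If $k=0$, the bound is trivial.
\end{proof}

We close with two remarks on the scope of the results. The formula~\eqref{eq:main} is not a closed form, and its constant has not been computed. For $\beta=2$ and a given small $j$, the exact expressions of~\cite{Wei20,HWC21,HW25} remain more precise. Also, the lower bound~\eqref{eq:sharp} concerns the maximum over orders up to $j$, and we make no claim about each individual cumulant in that range.

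\appendix

\section{Identities for the deformed density}\label{app:A}
This appendix proves Lemma~\ref{lem:flow} and the lower bound in~\eqref{eq:FGb}. We use the following consequences of~\eqref{eq:upb}:
\begin{equation}\label{eq:alg}
bp=cu,\qquad(1+cu)(1-p)=1-c,\qquad t=b-cu^2/2.
\end{equation}
A dot denotes differentiation in $u$.

\subsection{Stieltjes transform}
Let $t$ be real and small, so that $q=\sqrt p\in(0,1]$. The relation $x=(1+qw)(1+q/w)$ maps $|w|>1$ onto the complement of the support of $\rho_t$. Consider
\[
g(x)=(1+cu)\frac{q}{w+q}-b\ln\Big(1+\frac qw\Big).
\]
On the upper side of the support, $1+q/w=\sqrt x\,\e^{-\ii\varphi}$ with $\varphi$ as in~\eqref{eq:rho}. Hence $\im g=-\pi c\rho_t$ there, and $2\re g$ is the right side of~\eqref{eq:EL}. The function $g$ vanishes at infinity and has at most an inverse square root singularity at an endpoint. It is therefore the Stieltjes transform of $c\rho_t$, which proves~\eqref{eq:EL}.

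From $q/w=p/x+p(1+p)/x^2+\cdots$ and~\eqref{eq:alg}, we get $g=c/x+c(1-pu/2)/x^2+\cdots$. So $\rho_t$ has mass $1$ and mean $a_1=1-pu/2$, and $ba_1=t$. Put $a_2=\int x\ln x\,\rho_t\dd x$. Integrating~\eqref{eq:EL} against $x\rho_t(x)$, where the left side gives $c$ by symmetrization, yields the second identity in~\eqref{eq:a12}. Therefore
\[
\frac{a_2}{a_1}-\ln a_1=1+\frac1u-\frac1t-\ln\frac tb.
\]
This tends to $c/2$ as $t\to0$. Using $\dot b/b-u^{-2}=-\dot t/(ub)$ and~\eqref{eq:alg}, we find that its derivative in $t$ is
\[
\frac{1-t}{t^2}-\frac{1}{ub}=\frac{c(2-p)u^2}{4t^2}=cF''(t).
\]
This proves the third identity in~\eqref{eq:a12}.

\subsection{Transport map}
Put $r=2\sqrt x\sin\varphi=\sqrt{4x-(x+1-p)^2}$ and
\begin{equation}\label{eq:H}
H(u,x)=\int_0^\infty\frac{x\dd s}{s^2+(x+1-p)s+x}.
\end{equation}
Inside the support, $H=2x\varphi/r$, so that $2\pi c\rho_t=(1+cu-bH)r/x$. Direct differentiation gives
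\[
\partial_p\varphi=\frac1r,\qquad\partial_pr=\frac{x+1-p}{r},\qquad\partial_xr=\frac{1+p-x}{r},\qquad\partial_x\Big(x\varphi-\frac r2\Big)=\varphi-\frac pr.
\]
By~\eqref{eq:alg}, $(1+cu)\dot p=c(1-p)$ and $\dot bp+b\dot p=c$. Hence
\[
2\pi c\,\partial_u\rho_t=c\Big(\partial_xr+\frac2r\Big)-2\dot b\varphi-\frac{2b\dot p}{r}=\partial_x\big((c+\dot b)r-2\dot b\,x\varphi\big).
\]
This is the continuity equation
\begin{equation}\label{eq:cont}
\partial_u\rho_t+\partial_x(xv\rho_t)=0,\qquad v(u,x)=\frac{\dot bH-\dot b-c}{1+cu-bH}.
\end{equation}

Now let $u$ be complex and small, and let $0<|x|<K+4$ and $|\arg x|<\pi/3$. Since $\re(1-p)\ge0$ by~\eqref{eq:alg}, the denominator in~\eqref{eq:H} has real part at least $(s^2+|x|)/2$. So $H$ is analytic and $|H|\le\pi|x|^{1/2}$. In particular, $\rho_t\ge0$ for small real $t$. Moreover, for $|u|\le\epsilon$ the function $v$ is analytic and bounded, and $v(u,x)-v(u,0)=O(|x|^{1/2})$, uniformly in $c$.

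It follows that the problem
\[
\partial_u\sigma=v(u,y\e^\sigma),\qquad\sigma|_{u=0}=0,
\]
has an analytic solution on a disc $|u|\le\epsilon$, for $0<|y|<K+3$ and $|\arg y|<\pi/4$. This solution satisfies $\sigma=O(|u|)$ and $\sigma-\int_0^uv(u',0)\dd u'=O(|u||y|^{1/2})$. Cauchy's estimate on discs of radius $\epsilon|y|$ gives~\eqref{eq:sigma}.

For real $u$, consider $\Pi(u,x)=\int_x^\infty\rho_t$. By~\eqref{eq:cont}, $\partial_u\Pi=xv\rho_t$ and $\partial_x\Pi=-\rho_t$. These are continuous for $x>0$, since $\rho_t$ vanishes at the nonzero endpoints of its support. Hence $\Pi$ is constant along the curves $x=y\e^{\sigma}$. This says that $\xi_t$ sends $\mu$ to $\rho_t\dd x$, and Lemma~\ref{lem:flow} is proved.

\subsection{Positivity of the coefficients}\label{app:pos}
Put $h=c/2$ and $w=u/(1+hu)$. Then~\eqref{eq:upb} reads $w=t\phi(w)$, where
\[
\phi(w)=\frac{(1-hw)^2(1+(1-h)w)}{1-hw-hw^2}=1+\frac{(1-c)w+h^2w^2+h^2w^3/(1-hw)}{1-hw^2/(1-hw)},
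\]
and~\eqref{eq:F} becomes
\[
4F''(t)=\frac{u^2}{t^2}+\frac{(1-c)\phi(w)^2}{1-h^2w^2}.
\]
Let $\succeq$ denote coefficientwise domination of power series. The second form of $\phi$ shows that $\phi\succeq1+(1-c)w$. Hence $w\succeq t/(1-(1-c)t)$, and
\[
u=\frac{w}{1-hw}\succeq\frac{t}{1-(1-h)t}\succeq\frac{t}{1-t/2}.
\]
Therefore $4F''\succeq(1-t/2)^{-2}$, that is, $F_j\ge2^{-j}(j-1)!$.

\section{Moment bounds for the ensemble}\label{app:B}
Let $x_1,\dots,x_m>0$ follow the Wishart--Laguerre density proportional to
\begin{equation}\label{eq:WL}
\prod_{i<j}|x_i-x_j|^{2\theta}\prod_ix_i^{\theta(n-m+1)-1}\e^{-\theta nx_i},
\end{equation}
and let $\bar x=m^{-1}\sum_ix_i$. By homogeneity, the variables $y_i=x_i/\bar x$ have the law used above and are independent of $\bar x$, while $N\bar x$ is gamma distributed with shape $N\ge4\theta$. The event
\[
\mathcal E=\{1\le\bar x\le1+N^{-1/2}\}
\]
has probability at least $1/C$ by the central limit theorem. By independence, it is therefore enough to bound the average of a nonnegative function of $(y_i)$ on $\mathcal E$.

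\subsection{Large eigenvalues}
We prove Lemma~\ref{lem:out}. By Dumitriu and Edelman~\cite{DE02},~\eqref{eq:WL} is the eigenvalue density of $\mathbf{YY}^{T}$, where $\mathbf Y$ is an $m\times m$ bidiagonal matrix with $2m-1$ independent entries $\sqrt{w_k}$. The variables $\theta nw_k$ are gamma distributed, with shapes $\theta n,\dots,\theta(n-m+1)$ on the diagonal and $\theta(m-1),\dots,\theta$ below it.

Let $a=\delta/3$, and choose $K_1\ge1$ with $a^{-1}\e^{-(1-a)K_1}\le\e^{-1}$. Write $\mathbf Y=\mathbf Y_0+\mathbf Y_1$, where $\mathbf Y_0$ has entries $\sqrt{\min(w_k,K_1)}$ and hence norm at most $2\sqrt{K_1}$. With $K_2=4K_1(1+1/a)$, we have $\mathbf{YY}^T\le K_2\mathbf I+(1+a)\mathbf Y_1\mathbf Y_1^T$. Monotonicity of eigenvalues gives
\[
\sum_i(x_i-K_2)_+\le(1+a)\tr\mathbf Y_1\mathbf Y_1^T\le(1+a)\sum_k(w_k-K_1)_+.
\]
Take $K=K_2/a$, so that $x\mathbf 1_{x>K}\le(x-K_2)_+/(1-a)$. On $\mathcal E$ we have $y_i\le x_i$. Since $(1-3a)(1+a)\le(1-a)^2$, it follows that
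\[
(1-\delta)V\le(1-a)\theta n\sum_k(w_k-K_1)_+\qquad\text{on }\mathcal E.
\]
All shapes are at most $\theta n$, so
\[
\E\big[\e^{(1-a)\theta n(w_k-K_1)_+}\big]\le1+\big(a^{-1}\e^{-(1-a)K_1}\big)^{\theta n}\le1+\e^{-\theta n}.
\]
The first claim follows from $(1+\e^{-\theta n})^{2n}\le C$.

For the second claim, $\max_i\lambda_i\ge w_1/\sum_kw_k$, where $w_1$ belongs to the first diagonal entry. This ratio has a beta law with parameters $(\theta n,N-\theta n)$. If $\theta n\ge1$, it stochastically dominates the beta law with parameters $(1,N)$, whose tail is $(1-x)^N$.

\subsection{Linear statistics}
We prove Lemma~\ref{lem:fluct}. Fix $z$ with $0<|\arg z|\le\pi/2$ and put $s=\sin(|\arg z|/2)$. Then $|z-x|\ge s(|z|+x)$ for $x\ge0$. Define
\begin{gather*}
g=\sum_i\frac{1}{z-x_i},\qquad g_0=m\int\frac{\mathrm d\mu(x)}{z-x},\qquad U=\sum_i\frac{1}{|z-x_i|},\\
X=z(g-g_0),\qquad B=g+g_0+\frac{n-m}{z}-n.
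\end{gather*}
The numbers $1/(z-x)$ for $x\ge0$ lie in the convex cone spanned by $1/z$ and $-1$, of opening $\pi-|\arg z|$. So does every term of $B$. Projecting on the bisector of this cone gives
\[
|B|\ge s\Big(U+|g_0|+\frac{n-m}{|z|}+n\Big).
\]
Since $|z|U\le m/s$, we deduce
\begin{equation}\label{eq:cone}
\frac{U}{|B|}\le\frac1s\cdot\frac{m/s}{m/s+n-m}\le\frac{c}{s^2},\qquad\Big|\frac{X}{zB}\Big|\le\frac1s.
\end{equation}

The Marchenko--Pastur equation $zg_0^2+(n-m-nz)g_0+mn=0$ shows that $XB=zg^2+(n-m-nz)g+mn$. Let $\nabla=\sum_i\frac{x_i}{z-x_i}\partial_{x_i}$. Integration by parts in~\eqref{eq:WL} gives the loop equation
\begin{equation}\label{eq:loop}
\E\Big[\Big(\theta XB+(1-\theta)\sum_i\frac{x_i}{(z-x_i)^2}\Big)\Xi+\nabla\Xi\Big]=0
\end{equation}
for smooth bounded $\Xi$ with bounded derivatives. There are no boundary terms, because $x^{\theta(n-m+1)}$ vanishes at $0$.

Take $\Xi=X^{k-1}\bar X^k/B$. We have $|\nabla X|,|\nabla\bar X|\le U/s^2$ and $\nabla B=\nabla X/z$, and the sum in~\eqref{eq:loop} has modulus at most $U/s$. With~\eqref{eq:cone}, this yields
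\[
\theta\,\E|X|^{2k}\le|1-\theta|\,cs^{-3}\,\E|X|^{2k-1}+2kcs^{-5}\,\E|X|^{2k-2}.
\]
By H\"older's inequality, $\|X\|_k\le Cs^{-3}\sqrt{ck}$ for all $k\ge1$.

Let $M_z=\int\frac{z}{z-y}\dd M(y)$. On $\mathcal E$, replacing the $x_i$ by the $y_i$ changes $X$ by at most $ms^{-2}\ln\bar x\le Cs^{-2}\sqrt c$. Truncating the $y_i$ at $K$ changes it by at most $2J/s$, and $J^2\le mJ\le cV/\theta$. Lemma~\ref{lem:out} therefore gives
\begin{equation}\label{eq:Mz}
\|M_z\|_k\le Cs^{-3}\sqrt{ck}.
\end{equation}
The factor $s^{-3}$ is bounded on $\partial\Omega\setminus\{0\}$ outside the disc $|z-K-2|\le1/2$. Inside this disc, apply Cauchy's formula to the analytic function $((\zeta-K-2)^2-1)^3M_\zeta$ on the circle $|\zeta-K-2|=1$. The prefactor has modulus $8|\im\zeta|^3$ on the circle, which cancels the singularity in~\eqref{eq:Mz}. Thus $\|M_z\|_k\le C\sqrt{ck}$ on all of $\partial\Omega\setminus\{0\}$, and
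\[
W=\frac{C}{\sqrt c}\int_{\partial\Omega}|M_z|\,|z|^{-3/4}\,|\mathrm dz|
\]
satisfies $\|W\|_k\le C\sqrt k$.

Finally, $M$ has zero mass and is carried by $(0,K]$. For $f$ as in the lemma, Cauchy's formula gives
\begin{align*}
M(f)&=\oint_{\partial\Omega}\big(f(z)-f(0)\big)M_z\,\frac{\mathrm dz}{2\pi\ii z},\\
(M\otimes M)(f)&=\oint_{\partial\Omega}\oint_{\partial\Omega}\big(f(z,w)-f(z,0)-f(0,w)+f(0,0)\big)M_zM_w\,\frac{\mathrm dz}{2\pi\ii z}\,\frac{\mathrm dw}{2\pi\ii w}.
\end{align*}
The first bracket is at most $|z|^{1/2}$ in modulus, and the second is at most $2\min(|z|,|w|)^{1/2}\le2|zw|^{1/4}$. This proves Lemma~\ref{lem:fluct}.

\end{document}
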